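\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HFL}{\widehat{\mathit{HFL}}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{L--space links with fibered exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every L--space knot is fibered.
An L--space link need not be fibered as an oriented link, but Agol observed that
the exteriors of the examples in the literature all fiber over the circle.

In this paper, we prove that the exterior of a non-split L--space link fibers
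whenever the graph of its non-zero linking numbers has at most two connected components,
and also when the link is Brunnian.
For a two-component link, every top-dimensional face of the Thurston norm ball is fibered.
The problem remains open for the other L--space links.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A link in $S^3$ is called an \textit{L--space link\/} if all sufficiently large
positive integral surgeries on it are L--spaces \cite{GN2,YL}.
Algebraic links, the Whitehead link, the Borromean rings and
negative alternating chainmail links are examples \cite{GN2,YL,A}.
L--space knots are fibered by \cite{OS1,Gh,N1}, whereas an L--space link
need not be fibered as an oriented link \cite[Example 3.9]{YL}.
However, the exterior of a link can fiber in many other cohomology classes.
Agol \cite{A} proved that the exteriors of alternating chainmail links fiber over the circle,
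and pointed out that the same holds for the L--space links found in the literature.
This raises the problem of whether the exterior of every non-split L--space link fibers.

The earlier results that we know concern special families or the norm alone.
Besides Agol's theorem, Cavallo and B.~Liu \cite{CL} found a subfamily of L--space links
which are fibered and strongly quasipositive.
For two-component L--space links, B.~Liu \cite{BL} computed the link Floer homology and
the Thurston norm from the Alexander polynomials of the link and its components.

Our aim is to obtain fibrations from the L--space condition itself.
Let $L=L_1\cup\dots\cup L_n$ be a link with exterior $E(L)$.
Its \textit{linking graph\/} has a vertex for each component, and
an edge between $L_i$ and $L_j$ when $\lk(L_i,L_j)\ne 0$.

\begin{theorem}\label{thm:main}
Let $L$ be a non-split L--space link with $n\ge 2$ components.
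If the linking graph of $L$ has at most two connected components, or if $L$ is Brunnian,
then $E(L)$ fibers over the circle.
\end{theorem}

In particular, the problem has an affirmative answer for all two-component links.
In this case much more is true.
We call a class in $H^1(E(L);\Z)$ \textit{fibered\/} if it is a non-zero multiple of
the class of a fibration over the circle.

\begin{theorem}\label{thm:two}
Let $L$ be a non-split L--space link with two components.
Then every integral class outside finitely many lines in $H^1(E(L);\mathbb{R})$ is fibered.
Hence every top-dimensional face of the Thurston norm ball is fibered, and
the Thurston norm coincides with the Alexander norm.
\end{theorem}

Himeno and Teragaito \cite{HT}
regard a family of knots as Dehn fillings of one parent link.
Two L--space surgeries on the link make the whole family consist of L--space knots,
by a criterion going back to Baker and Motegi \cite{BM}, and
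the geometry of the knots is then read off from that of the parent.
Combining a similar argument with Theorem \ref{thm:two}, we obtain the following.

\begin{corollary}\label{cor:twist}
Let $c$ be an unknot disjoint from a knot $K$ with $\lk(K,c)\ne 0$, and let $K_t$ $(t\in\Z)$ be
the knot obtained from $K$ by $(-1/t)$-surgery on $c$.
If $K_t$ is an L--space knot for two values of $t$, then
$K_t$ is fibered for all but finitely many $t\in\Z$.
\end{corollary}

\begin{proof}
After renumbering, we may assume that $K=K_0$ and $K_{-d}$ are L--space knots for some $d\ge 1$.
Set $L=K\cup c$ and $w=\lk(K,c)$.
Let $M_r$ be the manifold obtained from $E(L)$ by filling along $K$ with an integral coefficient $r$.
For all large $r$, both $M_r(\infty)=K_0(r)$ and $M_r(1/d)=K_{-d}(r-dw^2)$ are L--spaces,
and the rational longitude $w^2/r$ of $M_r$ lies in $(0,1/d)$.
By \cite{RR}, the L--space slopes of $M_r$ form an interval, which misses the rational longitude.
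So it contains $[1/d,\infty]$, and $L$ is an L--space link.
It is non-split, since $w\ne 0$.

By Theorem \ref{thm:two}, the class taking the values $1$ and $tw$ on the meridians of $K$ and $c$
is fibered for all but finitely many $t$.
Its fiber has boundary slope $-1/t$ on $c$, so the fibration extends to the exterior of $K_t$.
\end{proof}

We fall short of the full problem.
Theorem \ref{thm:main} says nothing about a non-Brunnian link whose linking graph has three or more
connected components.
Remark \ref{rem:three} explains where the argument stops.

The paper is arranged as follows.
Section \ref{sec:HFL} collects what we need from link Floer homology and proves two lemmas.
Theorem \ref{thm:two} is proved in Section \ref{sec:two}.
In Section \ref{sec:many}, we use the linking numbers to reduce the case of more components
to the same two lemmas.

\section{Link Floer homology}\label{sec:HFL}

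We work over $\F=\Z/2\Z$.
Let $L=L_1\cup\dots\cup L_n$ be an oriented link with $n\ge 2$.
We identify $H^1(E(L);\Z)$ with $\Z^n$ by evaluating on the meridians, and
write $e_1,\dots,e_n$ for the standard basis.

Take a Heegaard diagram with one pair of basepoints $w_i,z_i$ on each $L_i$.
The link Floer complex $\cC$ is a finitely generated free graded chain complex over
\[
R=\F[U_1,V_1,\dots,U_n,V_n],
\]
where $U_i$ and $V_i$ record the multiplicities of a disk at $w_i$ and $z_i$ \cite{OS2,Z}.
It also has an Alexander grading $A=(A_1,\dots,A_n)$ with values in a translate $\mathbb{H}$ of $\Z^n$.
The differential preserves $A$, the variable $V_i$ raises it by $e_i$, and $U_i$ lowers it by $e_i$.
A subscript $s\in\mathbb{H}$ denotes the part in Alexander grading $s$.
Reversing $L_i$ exchanges $U_i$ and $V_i$ and changes the sign of $A_i$.

The homology of $\cC$ with all variables set to zero is $\HFL(L)=\bigoplus_s\HFL(L,s)$.
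Put
\[
P=P(L)=\{s\in\mathbb{H}\mid \HFL(L,s)\ne 0\}.
\]
By cancelling the unit entries of the differential, we split off a contractible summand of $\cC$.
Thus we may assume that $\cC$ has a homogeneous basis over $R$ which is also a basis of $\HFL(L)$.
In particular, the Alexander gradings of the basis elements lie in $P$.

We use the following known facts.
\begin{itemize}
\item[(1)]
The elements $U_iV_i$ all induce the same map $W$ on $H_*(\cC_s)$.
If $L$ is an L--space link, with any orientation, then $H_*(\cC_s)\cong\F[W]$ for every $s\in\mathbb{H}$.
This follows from the large surgery formula \cite{MO} (see \cite{GN2,YL}).
\item[(2)]
For $i\ne j$, an arc in $E(L)$ from $L_i$ to $L_j$ defines an $R$-linear map $X_{ij}\colon\cC\to\cC$
of odd degree, which preserves $A$ and satisfies
\begin{equation}\label{eq:X}
\partial X_{ij}+X_{ij}\partial=U_iV_i+U_jV_j .
\end{equation}
It counts each disk of the differential with the intersection number of the arc and the $\alpha$-boundary of the disk,
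and the right side of (\ref{eq:X}) comes from the $\alpha$-degenerations \cite{Z}.
On $\HFL(L)$, it induces the homological action of the arc \cite{N2,W}.
\item[(3)]
Let $\cE_j$ be the complex obtained from $\cC$ by setting $V_j=1$ and all other variables to zero.
It is graded by the $A_k$ with $k\ne j$.
The support of its homology is
\[
P(L-L_j)+\tfrac12\ell_j,\qquad\text{where }\ell_j=(\lk(L_k,L_j))_{k\ne j}.
\]
See \cite[Proposition 7.1]{OS2}.
\item[(4)]
We have $P=-P$.
If $L$ is non-split, then $2\max_{s\in P}\psi(s)=x(\psi)+\sum_i|\psi_i|$ for all $\psi\in\Z^n$,
where $x$ is the Thurston norm \cite[Theorem 1.1]{OS3}.
\end{itemize}

The first lemma holds for any non-split link.
Its second part adapts the argument by which Wang \cite{W} showed that link Floer homology detects split links.

\begin{lemma}\label{lem:vertex}
Let $L$ be non-split.
Suppose that $\psi\in\Z^n$ has no zero coordinate, and attains its maximum on $P$ at a single point $v$.
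\begin{itemize}
\item[(a)] If $\dim\HFL(L,v)=1$, then $\psi$ is fibered.
\item[(b)] If $\dim\HFL(L,v)=2$, then every $X_{ij}$ acts trivially on $\HFL(L,v)$.
\end{itemize}
\end{lemma}

\begin{proof}
The manifold $M=E(L)$ is irreducible and has incompressible boundary.
Let $\gamma$ consist of two meridional sutures on each boundary torus.
Then $\SFH(M,\gamma)=\HFL(L)$, and the splitting by $\mathrm{Spin}^c$ structures is
the splitting by $A$ \cite{J1}.

Take an incompressible norm-minimizing surface $S$ dual to $\psi$, whose boundary on each torus consists of
coherently oriented parallel essential curves.
A closed surface in a link exterior is zero in $H_2(M,\partial M)$, so we may assume that $S$ has no closed component.
Since $\psi$ has no zero coordinate, $S$ meets every component of $R(\gamma)$ in coherently oriented essential arcs.
Hence $S$ is a well-groomed decomposing surface.
The result $(M',\gamma')$ of the decomposition is $M$ cut open along $S$, with the two copies of $S$ as $R_\pm(\gamma')$.
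It is balanced and taut, so $\SFH(M',\gamma')\ne 0$ by \cite[Theorem 1.4]{J2}.

By the decomposition theorem \cite[Theorem 1.3 and Lemma 3.10]{J2}, $\SFH(M',\gamma')$ is
the sum of the groups $\HFL(L,s)$ over a level set of $\psi$.
By the adjunction inequality \cite[Theorem 4.1]{J3}, $P$ lies on one side of this level set.
After reversing $S$ if necessary, we obtain
\[
\SFH(M',\gamma')\cong\HFL(L,v).
\]
A taut balanced sutured manifold which is not a product has $\dim\SFH\ge 2$ \cite[Theorem 9.7]{J2}.
So $(M',\gamma')$ is a product in case (a), and $S$ is a union of fibers.

For (b), take a hierarchy of $(M',\gamma')$ along well-groomed surfaces, ending with a product
(\cite{Ga}, \cite[Theorem 8.2]{J2}).
For each well-groomed decomposition, the inclusion of and the projection onto the corresponding summand of $\SFH$
commute with the homological action \cite[Theorem 1.1]{N2}.
The product has $\SFH\cong\F$.
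Hence $\HFL(L,v)$ is the direct sum of two $X_{ij}$-invariant subspaces, one of which has dimension one.
In case (b), so does the other.
Since $X_{ij}$ has odd degree, it vanishes on both.
\end{proof}

The second lemma is where the L--space condition enters.
Part (a) is the link version of an argument in \cite{OS1}.
The dimension count in (b) is familiar from \cite{GN1,BL}, and the point for us is the action of $X_{ij}$.
By (\ref{eq:X}), $X_{ij}$ induces a chain map on $\cC/(V_i,V_j)$.

\begin{lemma}\label{lem:square}
Let $L$ be an L--space link, $s\in\mathbb{H}$ and $i\ne j$.
\begin{itemize}
\item[(a)] $H_*((\cC/V_i)_s)$ has dimension at most one.
\item[(b)] $H_*((\cC/(V_i,V_j))_s)$ has dimension at most two.
If the dimension is two, then $X_{ij}$ acts non-trivially on it.
\end{itemize}
\end{lemma}

\begin{proof}
The maps
\[
V_i\colon H_*(\cC_{s-e_i})\to H_*(\cC_s),\qquad U_i\colon H_*(\cC_s)\to H_*(\cC_{s-e_i})
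\]
are $\F[W]$-linear maps between copies of $\F[W]$, and their composition is $W$.
So one of them is an isomorphism and the other is multiplication by $W$.
Since $V_i$ is injective on homology, $H_*((\cC/V_i)_s)$ is its cokernel.
This proves (a).
Moreover, if the cokernel is not zero, then $U_i$ is an isomorphism, and the cokernel is spanned by the image of
the generator of $H_*(\cC_s)$.

The bound in (b) follows from (a) and the exact sequence
\begin{equation}\label{eq:square}
0\to(\cC/V_i)_{s-e_j}\xrightarrow{\;V_j\;}(\cC/V_i)_s\to(\cC/(V_i,V_j))_s\to 0 .
\end{equation}
Suppose that the dimension is two.
Then $H_*((\cC/V_i)_{s-e_j})\ne 0$.
The same sequence with $i$ and $j$ exchanged gives $H_*((\cC/V_j)_s)\ne 0$, so
$U_j\colon H_*(\cC_s)\to H_*(\cC_{s-e_j})$ is an isomorphism.

Let $y\in\cC_s$ be a cycle generating $H_*(\cC_s)$.
Then $U_jy$ generates $H_*(\cC_{s-e_j})$, and hence it is non-zero in $H_*((\cC/V_i)_{s-e_j})$.
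By (\ref{eq:X}),
\[
\partial(X_{ij}y)=U_iV_iy+U_jV_jy\equiv V_j(U_jy)\pmod{V_i}.
\]
Thus the connecting homomorphism of (\ref{eq:square}) sends $X_{ij}[y]$ to $[U_jy]\ne 0$.
In particular, $X_{ij}[y]\ne 0$.
\end{proof}

\section{The case where $n=2$.}\label{sec:two}

For two components, the group at any vertex of the convex hull of $P$ is already of the form treated in Lemma \ref{lem:square}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Exclude the two coordinate axes and the lines annihilating the difference of two distinct points of $P$.
An integral class $\psi$ outside these lines attains its maximum on $P$ at a single point $v$.
Orient $L$ so that $\psi_1,\psi_2>0$.

The space $(\cC/(V_1,V_2))_v$ has a basis consisting of the elements $U_1^aU_2^by$,
where $y$ is a basis element of $\cC$ with $A(y)=v+ae_1+be_2$.
Since $A(y)\in P$ and $v$ maximizes $\psi$, we have $a=b=0$.
Hence
\[
H_*((\cC/(V_1,V_2))_v)=\HFL(L,v),
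\]
and this identification respects $X_{12}$.
By Lemma \ref{lem:square}(b), the dimension is at most two, and $X_{12}$ acts non-trivially if it is two.
The latter is impossible by Lemma \ref{lem:vertex}(b).
Since $v\in P$, the dimension is one, and $\psi$ is fibered by Lemma \ref{lem:vertex}(a).

The open cone over each top-dimensional face therefore contains a fibered class, so the face is fibered \cite{T}.
The Thurston and Alexander norms agree on fibered classes \cite{Mc}.
The rays through these classes are dense, so the two norms coincide.
\end{proof}

\section{The case where $n\ge 3$.}\label{sec:many}

Let $L$ satisfy the hypothesis of Theorem \ref{thm:main}.
We will choose one vertex of the convex hull of $P$, a coordinate at a time,
so that all but two of the components drop out of the calculation.

Suppose first that the linking graph has at most two connected components.
Then we can number the components of $L$, and choose $m\in\{2,\dots,n\}$, so that the following holds.
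\begin{equation}\label{eq:order}
\text{For each } j\notin\{1,m\}, \text{ there is } k<j \text{ with } \lk(L_k,L_j)\ne 0 .
\end{equation}
Indeed, list the connected components of the graph one after the other, each in an order whose initial segments are connected.
Let $m$ be the first index of the second one, or $m=n$ if the graph is connected.
If $L$ is Brunnian instead, take any numbering and $m=2$.

Given an orientation of $L$, let $v=(a_1,\dots,a_n)$ be the largest point of $P$ in the lexicographic order.
Note that $(a_1,\dots,a_j)$ is the largest point of the projection of $P$ to the first $j$ coordinates.
So it does not depend on the orientations of $L_{j+1},\dots,L_n$.

For $0\le j\le n$, set $R_j=\F[U_k,V_k\mid k>j]$, and let $\cD^j$ be the part of
\[
\cC/(U_1,V_1,\dots,U_j,V_j)
\]
where $(A_1,\dots,A_j)=(a_1,\dots,a_j)$.
This is a free complex over $R_j$.
Its basis consists of the basis elements $y$ of $\cC$ with $A_k(y)=a_k$ for all $k\le j$.
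In particular, $\cD^0=\cC$ and $\cD^n=\HFL(L,v)$.

Write $\cD^{j-1}[a]$ for the part of $\cD^{j-1}$ where $A_j=a$.
It is a complex over $R_j$.
Every basis element $y$ of $\cD^{j-1}$ has $A_j(y)\le a_j$.
Thus no positive power of $U_j$ occurs in $(\cD^{j-1}/V_j)[a_j]$, and we have
\begin{equation}\label{eq:top}
\cD^j=(\cD^{j-1}/V_j)[a_j].
\end{equation}
Equivalently, there is an exact sequence of complexes of free $R_j$-modules
\begin{equation}\label{eq:slice}
0\to\cD^{j-1}[a_j-1]\xrightarrow{\;V_j\;}\cD^{j-1}[a_j]\to\cD^j\to 0 .
\end{equation}

\begin{lemma}\label{lem:contract}
The link $L$ can be oriented so that $\cD^{j-1}[a_j]$ is contractible over $R_j$ for every $j\notin\{1,m\}$.
\end{lemma}

\begin{proof}
We orient the components in increasing order, choosing the orientations of $L_1$ and $L_m$ arbitrarily.
Let $j\notin\{1,m\}$, and suppose that $L_1,\dots,L_{j-1}$ have been oriented.
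Then $a'=(a_1,\dots,a_{j-1})$ is determined.
Let $\cE_j[a']$ be the part of $\cE_j$ where $(A_1,\dots,A_{j-1})=a'$.

\begin{claim}\label{cl:acyclic}
For at least one orientation of $L_j$, the complex $\cE_j[a']$ is acyclic.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:acyclic}]
Let $\pi$ be the projection to the first $j-1$ coordinates, and put $Q=\pi(P(L-L_j))$.
Fix an orientation of $L_j$, and put $\ell=\pi(\ell_j)$.
Reversing $L_j$ changes the sign of $\ell$, and does not change $Q$ or $\pi(P)$.
By fact (3), the supports of $H_*(\cE_j)$ for the two orientations project onto $Q+\ell/2$ and $Q-\ell/2$.
It is enough to show that one of these sets misses $a'$.

Assume (\ref{eq:order}), so that $\ell\ne 0$.
Both sets lie in $\pi(P)$, because $\cE_j$ has the same basis as $\cC$.
Since $a'$ is the largest point of $\pi(P)$, it is the largest point of any subset containing it.
But the largest points of $Q+\ell/2$ and $Q-\ell/2$ differ by $\ell$.
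So $a'$ cannot belong to both.

If $L$ is Brunnian, then $L-L_j$ is an unlink and all linking numbers vanish.
Hence $Q=\{0\}$ and $\ell=0$.
On the other hand, fact (4) with $\psi=e_1$ gives $a_1>0$, so $a'\ne 0$.
\end{proof}

Orient $L_j$ as in the claim.
The complex $\cD^{j-1}[a_j]$ is finitely generated and free over the polynomial ring $R_j[U_jV_j]$.
A basis is given by the elements $V_j^{a_j-A_j(y)}y$, where $y$ runs over the basis of $\cD^{j-1}$.
Setting $U_jV_j$ and the variables of $R_j$ to zero gives exactly $\cE_j[a']$, which is acyclic.

The entries of the differential are homogeneous, so an entry with non-zero constant term is equal to $1$.
By cancelling such entries, we write $\cD^{j-1}[a_j]$ as the sum of a contractible complex and
a free complex whose differential has no constant terms.
The rank of the second summand is $\dim H_*(\cE_j[a'])=0$.
Therefore $\cD^{j-1}[a_j]$ is contractible.
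Reversing a later component only exchanges two variables of $R_j$, so it does not affect this conclusion.
\end{proof}

From now on, $L$ is oriented as in Lemma \ref{lem:contract}.

\begin{lemma}\label{lem:reduce}
Let $s=v-\sum_{j\notin\{1,m\}}e_j$.
There is an isomorphism
\[
\HFL(L,v)\cong H_*((\cC/(V_1,V_m))_s)
\]
which commutes with $X_{1m}$.
\end{lemma}

\begin{proof}
Set $\overline{\cD}{}^j=\cD^j/V_m$ for $1\le j<m$, and $\overline{\cD}{}^j=\cD^j$ for $j\ge m$.
The map $X_{1m}$ is $R$-linear and preserves $A$, so it induces a map on each $\overline{\cD}{}^j$.
This is a chain map by (\ref{eq:X}), because $V_1$ and $V_m$ have been set to zero.
By (\ref{eq:top}),
\begin{equation}\label{eq:ends}
\overline{\cD}{}^1=(\cC/(V_1,V_m))[a_1],\qquad
\overline{\cD}{}^m=\overline{\cD}{}^{m-1}[a_m].
\end{equation}

Let $j\notin\{1,m\}$.
Then we have an exact sequence
\[
0\to\overline{\cD}{}^{j-1}[a_j-1]\xrightarrow{\;V_j\;}\overline{\cD}{}^{j-1}[a_j]\to\overline{\cD}{}^j\to 0
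\]
whose middle term is contractible.
For $j>m$, this is (\ref{eq:slice}) together with Lemma \ref{lem:contract}.
For $j<m$, it is obtained from (\ref{eq:slice}) by setting $V_m=0$.
This preserves exactness because $\cD^j$ is free over $R_j$, and
it preserves contractibility because the contraction is $R_j$-linear.

All maps in the sequence commute with $X_{1m}$ and preserve $A_k$ for $k>j$.
Hence the connecting homomorphism is an isomorphism
\[
H_*(\overline{\cD}{}^j)\cong H_*(\overline{\cD}{}^{j-1}[a_j-1])
\]
with the same two properties.

Start from $\overline{\cD}{}^n=\HFL(L,v)$, and let $j$ decrease from $n$ to $1$.
Use this isomorphism when $j\notin\{1,m\}$, and (\ref{eq:ends}) otherwise.
We arrive at the homology of the part of $\cC/(V_1,V_m)$ where $A_1=a_1$, $A_m=a_m$, and
$A_j=a_j-1$ for all other $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $n=2$ is contained in Theorem \ref{thm:two}, so let $n\ge 3$.
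For a large integer $N$, the class $\psi=(N^{n-1},\dots,N,1)$ attains its maximum on the finite set $P$
only at the lexicographically largest point $v$.
By Lemmas \ref{lem:reduce} and \ref{lem:square}(b), the dimension of $\HFL(L,v)$ is at most two,
and $X_{1m}$ acts non-trivially if it is two.
Lemma \ref{lem:vertex}(b) excludes the latter.
Thus $\dim\HFL(L,v)=1$, and $\psi$ is fibered by Lemma \ref{lem:vertex}(a).
\end{proof}

\begin{remark}\label{rem:three}
If the linking graph has $k$ connected components, the same reduction leads to the homology of a quotient of $\cC$
by $k$ of the variables $V_i$, one from each connected component.
For $k\ge 3$, we have no analogue of Lemma \ref{lem:square}(b), and so we cannot exclude a vertex group
of dimension two or more.
We do not know whether a non-split L--space link with non-fibered exterior exists in this range.
\end{remark}

\end{document}
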